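\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools,geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{result}{Result}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prp}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{ex}[equation]{Example}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\End}{\mathsf{End}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\Tor}{\mathsf{Tor}}
\DeclareMathOperator{\Mat}{\mathsf{Mat}}
\DeclareMathOperator{\rad}{\mathsf{rad}}
\DeclareMathOperator{\rep}{\mathsf{rep}}
\DeclareMathOperator{\loc}{\mathsf{loc}}
\DeclareMathOperator{\md}{\mathsf{mod}}
\DeclareMathOperator{\gr}{\mathsf{gr}}
\newcommand{\Hot}{\mathsf{Hot}}
\newcommand{\Db}{\mathsf{D}^{\mathsf b}}
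\newcommand{\SL}{\mathsf{SL}}
\newcommand{\fX}{\mathfrak X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\mx}{\mathfrak m}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}

\begin{document}

\title[Derived categories of non-split nodal algebras]{Derived categories of non-split nodal algebras\\ and the forms of the Gelfand order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burban and Gnedin classified the indecomposable objects in the bounded derived category of the Gelfand quiver by bands and strings. We extend this classification to every nodal algebra which is finite over a complete noetherian local ring, and to all complexes of finitely generated projective modules, bounded or not. The algebra may be non-split, inseparable, or of mixed characteristic. The classification is induced by a full functor, and we decide which of its complexes are projective resolutions. For all forms of the Gelfand order we determine the action of the involution and the periodic objects of the Auslander--Reiten translation. As applications, we classify the indecomposable real Harish-Chandra modules in the principal block of $\SL_2(\RR)$, and the finitely generated modules over the inseparable Dedekind-like rings left out by Klingler and Levy.
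\end{abstract}

\maketitle

\section{Introduction}

Gelfand's problem \cite{Gelfand} asks for the indecomposable nilpotent representations of the quiver
\[
-\ \rightleftarrows\ \star\ \leftrightarrows\ +
\]
in which the two cycles of length two at $\star$ are set equal. Over $\CC$, these representations describe the principal block of Harish-Chandra modules for $\SL_2(\RR)$. Nazarova and Roiter \cite{NR} reduced the problem to linear algebra, and it was solved by Bondarenko \cite{Bo} and Crawley-Boevey \cite{CB}. Recently, Burban and Gnedin \cite{BG} gave a detailed solution for the bounded derived category. Its indecomposable objects correspond to bands and strings. These fall into four classes, which can be recognized from the defect, the involution of the quiver and the Auslander--Reiten translation.

The completed path algebra of the Gelfand quiver is a \emph{nodal order}. Burban and Drozd \cite{BD04} reduced the right bounded derived category of a nodal order over an algebraically closed field to Bondarenko's matrix problems; see \cite{Dr} for split nodal rings and \cite{BD17} for skew-gentle algebras. Bennett-Tennenhaus \cite{BT} classified unbounded complexes over complete gentle algebras. In these works no proper extension of residue division rings occurs between the algebra and its hereditary envelope.

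Such extensions do occur in natural examples. Real Harish-Chandra modules are governed by a real form of the Gelfand order, whose Schurian and absolutely cyclic modules were described by Burban and Drozd \cite{BD26}. In commutative algebra, Klingler and Levy \cite{KL} classified the finitely generated modules over all complete local noetherian rings which are not wild, with one possible exception in characteristic two. The exception consists of nodal orders with an inseparable residue extension.

In this article, we classify complexes over arbitrary nodal algebras by one argument, which does not rely on an earlier solution of Gelfand's problem.

\subsection*{Main results}
Let $\Lambda$ be a nodal algebra with envelope $\Gamma$ (Definition~\ref{dfn:nodal}). We write $\Hot(\Lambda)$ for the homotopy category of all complexes of finitely generated projective $\Lambda$-modules. It contains $\Db(\md\Lambda)$.

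Roughly speaking, a \emph{word} is a cycle or a possibly infinite path with a non-repeating labelling. Each of its vertices is labelled by a degree, an indecomposable projective $\Gamma$-module and a signed length. Its edges stand alternately for differentials and for gluings. A word $w$ has a \emph{parameter algebra} $\Pi_w$ of one of the forms
\[
K,\qquad A,\qquad A'*_KA'',\qquad K[T^{\pm1};\theta],
\]
where $K$ is a division algebra and $A,A',A''$ are semisimple quadratic extensions of $K$. To a finite-dimensional $\Pi_w$-module $V$ we attach an explicit complex $X(w,V)$.

\begin{result}[Theorem~\ref{thm:main}]\label{res:1}
The assignment $(w,V)\mapsto X(w,V)$ is a bijection from the isomorphism classes of pairs of a word and an indecomposable $\Pi_w$-module to the isomorphism classes of indecomposable objects of $\Hot(\Lambda)$. Its inverse is induced by a full functor which reflects isomorphisms. Every complex is a direct sum of indecomposable ones, with unique multiplicities.
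\end{result}

Each indecomposable $V$ is determined by its simple top and its length (Proposition~\ref{prp:tubes}). The bijection of \cite[Result~1]{BG} is the case of the split Gelfand order over $k[[t]]$ and of bounded complexes with finite-dimensional homology.

\begin{result}[Proposition~\ref{prp:homology}]
The vanishing of $H_i(X(w,V))$ is equivalent to three explicit conditions on the part of $w$ in degrees $i$ and $i+1$. In particular, Result~\ref{res:1} restricts to classifications for $\Db(\md\Lambda)$ and for $\md\Lambda$.
\end{result}

Any complete discrete valuation ring with residue field $k$, together with a two-dimensional semisimple $k$-algebra $E$, defines a form $\Lambda_E$ of the Gelfand order. It has a defect $\delta$, an involution $\sigma$ and an Auslander--Reiten translation $\tau$. The next statement extends \cite[Result~2]{BG}, where $E=k\times k$.

\begin{result}[Theorem~\ref{thm:gelfand}]
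We determine $\delta(X)$ and $\sigma X$ for every indecomposable object $X$ of $\Db(\rep\Lambda_E)$. The object $X$ is $\tau$-periodic if and only if $\delta(X)=0$, and then $\tau X\cong\sigma X$. If $E$ is a field, then $\sigma X\cong X$ and $\delta(X)\in\{0,2\}$; in particular, no object has $\tau$-period two.
\end{result}

\begin{result}[Corollaries~\ref{cor:real} and~\ref{cor:KL}]
We classify the indecomposable real Harish-Chandra modules in the principal block of $\SL_2(\RR)$, and decide for each whether its endomorphism ring modulo the radical is $\RR$, $\CC$ or $\HH$. We also classify the indecomposable finitely generated modules over complete inseparable Dedekind-like rings.
\end{result}

\subsection*{Outline and approach}
Section~\ref{sec:glue} reduces $\Hot(\Lambda)$ to a problem about filtered vector spaces, called a \emph{bunch}. It adapts the gluing method of \cite{BD04,BG}. Section~\ref{sec:bunch} solves this problem. Passing to associated graded spaces turns a bunch into another bunch without loss of information on isomorphism classes, and the words appear in the limit of this process. Section~\ref{sec:complexes} proves the first two results, and Sections~\ref{sec:gelfand} and~\ref{sec:KL} contain the applications.

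Several ideas in Section~\ref{sec:bunch} have a long history. Reducing a matrix problem to one of the same kind goes back to \cite{NR,Bo}, and filtrations indexed by words to \cite{GP,CB}. The four kinds of parameter algebras occur in the classification of finite-dimensional modules over semilinear clannish algebras by Bennett-Tennenhaus and Crawley-Boevey \cite{BTCB}. Their theorem covers non-split quadratic extensions which are generated by a semilinear element. We also need extensions involving a derivation, and representations of infinite total dimension. Iyama's theory of quadratic bimodules and quadratic orders \cite{Iy} is another broad generalization of Gelfand's problem. We have not compared the two classes of matrix problems in detail, and we claim no priority for the finite-dimensional case of Theorem~\ref{thm:bunch}.

\subsection*{Main notation}
Throughout, $R$ is a commutative complete noetherian local ring with residue field $k$. Modules are left modules and differentials lower the degree. We write $\md\Lambda$ for the category of finitely generated modules and $\rep\Lambda$ for that of modules of finite length. As in \cite{BD04,BG}, a functor is \emph{detecting} if it is full, essentially surjective and reflects isomorphisms.

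\section{The gluing method and reduction to a bunch}\label{sec:glue}

In this section, we attach a bunch $\fX_\Lambda$ to a nodal algebra and construct a detecting functor from $\Hot(\Lambda)$ to its representations.

\subsection{Nodal algebras}

\begin{dfn}\label{dfn:nodal}
A module-finite $R$-algebra $\Lambda$ is \emph{nodal} if it is a subalgebra of a module-finite $R$-algebra $\Gamma$, its \emph{envelope}, with the following properties.
\begin{enumerate}
\item $\Gamma$ is Morita equivalent to a finite product of hereditary orders over complete discrete valuation rings and of triangular matrix rings over division rings.
\item $\Lambda$ and $\Gamma$ have the same Jacobson radical $J$.
\item For every simple $\Lambda$-module $S$, the $\Lambda$-module $\Gamma\otimes_\Lambda S$ has length at most two.
\end{enumerate}
\end{dfn}

For orders this is the notion of \cite{BD24}. The triangular factors admit the finite-dimensional skew-gentle algebras of \cite{BD17}.

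A bar denotes reduction modulo $J$. The algebras $\bar\Lambda\subseteq\bar\Gamma$ are semisimple and finite-dimensional over $k$. Choose orthogonal idempotents $e_v\in\Gamma$, indexed by a set of \emph{vertices}, such that the $Q_v=\Gamma e_v$ represent the indecomposable projective $\Gamma$-modules. Put $e=\sum e_v$, $S_v=\bar Q_v$ and $K_v=e_v\bar\Gamma e_v$. We use the following standard properties of $\Gamma$; see \cite[\S39]{Re} and \cite{EG}.
\begin{enumerate}
\item[(H1)] Every non-zero submodule of $Q_v$ equals some $J^nQ_v$ and is indecomposable projective.
\item[(H2)] Every finitely generated $\Gamma$-module is a direct sum of quotients of the $Q_v$.
\item[(H3)] An isomorphism $J^nQ_u\to J^mQ_v$ of non-zero modules extends to a homomorphism $Q_u\to Q_v$ if and only if $n\le m$. The extension is unique.
\end{enumerate}

\subsection{Pairings and bunches}

\begin{dfn}
Let $\Omega$ be a set, with a finite-dimensional division $k$-algebra $K_x$ for each $x\in\Omega$. A \emph{pairing} $\cA$ on $\Omega$ is an involution $x\mapsto x^*$ together with the following data.
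\begin{itemize}
\item If $x\neq x^*$, we call $x$ \emph{tied}. We are given an isomorphism of $k$-algebras $\theta_x\colon K_x\to K_{x^*}$, with $\theta_{x^*}=\theta_x^{-1}$.
\item If $x=x^*$, we are given a semisimple $k$-algebra $A_x\supseteq K_x$ of dimension one or two over $K_x$. Accordingly, $x$ is \emph{free} or \emph{special}.
\end{itemize}
An \emph{$\cA$-module} is a family $(U_x)$ of finite-dimensional $K_x$-spaces with two kinds of structure. For tied $x$ there are mutually inverse $\theta_x$-semilinear bijections $s\colon U_x\to U_{x^*}$, called \emph{ties}. For $x=x^*$ the action of $K_x$ is extended to $A_x$.
\end{dfn}

The left and right dimensions of $A_x$ over $K_x$ agree, as one sees by counting over $k$. For special $x$ we fix $s\in A_x\setminus K_x$. Then $A_x=K_x\oplus K_xs=K_x\oplus sK_x$, and there is an automorphism $\theta_x$ of $K_x$ with
\begin{equation}\label{eq:skew}
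s\lambda-\theta_x(\lambda)s\in K_x\qquad(\lambda\in K_x).
\end{equation}

A \emph{filtration} of a finite-dimensional space $U$ by a totally ordered set is a family of subspaces of the form $F_y=\bigoplus_{z\le y}W_z$, where $U=\bigoplus_zW_z$. We put $F_{<y}=\sum_{z<y}F_z$ and $\gr_yU=F_y/F_{<y}$.

\begin{dfn}
A \emph{bunch} $\fX$ consists of
\begin{itemize}
\item a countable set $\Omega_0$ of \emph{places} with a pairing $\cA$;
\item a countable set $\Omega_1$ of \emph{letters} and a map $\pi\colon\Omega_1\to\Omega_0$ with totally ordered fibres;
\item a pairing $\cB$ on $\Omega_1$, where $K_y=K_{\pi(y)}$.
\end{itemize}
A \emph{representation} of $\fX$ is an $\cA$-module $U$, with a filtration of each $K_x$-space $U_x$ by $\pi^{-1}(x)$, and with a $\cB$-module structure on $\gr U=(\gr_yU_{\pi(y)})_{y\in\Omega_1}$. Morphisms are filtered $\cA$-linear maps $f$ such that $\gr f$ is $\cB$-linear. This defines the category $\rep\fX$.
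\end{dfn}

Infinitely many of the spaces $U_x$ may be non-zero.

\subsection{The pairing on the vertices}
Let $M=e\bar\Gamma$, viewed as a right $\bar\Lambda$-module, and put $A=\End_{\bar\Lambda}(M)$. This algebra contains $e\bar\Gamma e=\prod K_v$.

\begin{lem}\label{lem:vertices}
There is a pairing on the vertices whose modules are the finite-dimensional $A$-modules, and $M\otimes_{\bar\Lambda}-$ is an equivalence from $\md\bar\Lambda$ to these modules. Moreover:
\begin{enumerate}
\item Let $S$ be a simple $\Lambda$-module such that $S_v$ is a summand of $\Gamma\otimes_\Lambda S$. Then $\Gamma\otimes_\Lambda S$ has length one over $\Lambda$ if $v$ is free, and length two otherwise.
\item If $v$ is tied, then $S_v$ is simple over $\Lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\bar\Gamma e\bar\Gamma=\bar\Gamma$, the $\bar\Lambda$-module $M$ is faithful, hence a progenerator. So $A$ is semisimple and $M\otimes_{\bar\Lambda}-$ is an equivalence onto $\md A$. The duals of a right $\bar\Lambda$-module with values in $\bar\Lambda$ and in $k$ are isomorphic, and the $k$-dual of $e_v\bar\Gamma$ is $S_v$. Therefore
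\[
Ae_v\cong M\otimes_{\bar\Lambda}\Hom_{\bar\Lambda}(e_v\bar\Gamma,\bar\Lambda)\cong e(\Gamma\otimes_\Lambda S_v).
\]
By adjunction, a simple $\Lambda$-module $S$ is a summand of $S_v$ if and only if $S_v$ is a summand of $\Gamma\otimes_\Lambda S$. For such $S$, Definition~\ref{dfn:nodal}(3) leaves three cases.
\begin{enumerate}
\item[(i)] $S_v\cong S$ over $\Lambda$, and $\Gamma\otimes_\Lambda S\cong S_v$.
\item[(ii)] $S_v\cong S$ over $\Lambda$, and $\Gamma\otimes_\Lambda S$ has length two over both $\Gamma$ and $\Lambda$.
\item[(iii)] $S_v$ has length two over $\Lambda$, and both of its simple summands induce to $S_v$.
\end{enumerate}
Thus $Ae_v$ has length one over $\prod K_u$ in case (i), and length two in the other cases. In case (iii) we have $Ae_v=e_vAe_v$.

As $A$ is semisimple, $e_uAe_v\ne0$ if and only if $e_vAe_u\neq0$. So if $Ae_v=e_vAe_v$, then $e_v$ is central and we put $v^*=v$, $A_v=e_vAe_v$. Otherwise $e_vAe_v=K_v$, and there is exactly one $v^*\ne v$ with $e_{v^*}Ae_v\ne0$. The same then holds for $v^*$. Hence $e_v$ and $e_{v^*}$ are isomorphic primitive idempotents with central sum, and a choice of isomorphism defines the tie. Statements (1) and (2) can be read off from the three cases.
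\end{proof}

\subsection{Complexes over the envelope}
The places of $\fX_\Lambda$ are the pairs $(i,v)$ of an integer and a vertex. We let $\cA$ be a copy of the above pairing in each degree $i$. The letters are the terms of the following complexes of projective $\Gamma$-modules.
\begin{itemize}
\item The module $Q_v$ in degree $i$ gives the \emph{stalk} letter $(i,v,\infty)$, which is free.
\item Let $n\ge1$ and $J^nQ_v\ne0$, and fix an isomorphism $Q_u\cong J^nQ_v$. The inclusion $Q_u\to Q_v$ in degrees $i+1,i$ gives the \emph{source} letter $(i+1,u,n)$ and the \emph{target} letter $(i,v,-n)$.
\end{itemize}
By (H3), the pair $(u,n)$ determines $v$, and restriction identifies $\End(Q_v)$ with $\End(Q_u)$. We tie source and target by the induced isomorphism $K_v\cong K_u$. This defines $\cB$. The letters $(i,v,n)$ above $(i,v)$ are ordered by the number $1/n$. Thus targets come first, then the stalk, then sources.

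A complex $Y$ is \emph{minimal} if $dY\subseteq JY$. Since $\Gamma$ is hereditary, a minimal complex of finitely generated projective $\Gamma$-modules is the direct sum of the shifted minimal resolutions of its homology modules. By (H1) and (H2) it is a direct sum of the complexes just listed. Fix such a decomposition. Filter $e_v\bar Y_i$ by letting $F_y$ be spanned by the summands with letter at most $y$. Matching the two terms of each summand makes the associated graded family a $\cB$-module. Up to isomorphism, every family of filtered spaces with a $\cB$-module structure on its associated graded arises in this way.

\begin{lem}\label{lem:envelope}
A family of $K_v$-linear maps $e_v\bar Y_i\to e_v\bar Y'_i$ is induced by a chain map $Y\to Y'$ if and only if it is filtered and its associated graded is $\cB$-linear. In particular, the above structures do not depend on the decomposition.
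\end{lem}

\begin{proof}
The decompositions are finite in each degree, so we may assume that $Y$ and $Y'$ are complexes from the list. Suppose that they have letters $y$ and $y'$ above the same place $(i,v)$. We claim that an automorphism of $Q_v$ is the $i$-th component of a chain map if and only if $y'\le y$.

For two targets of lengths $n$ and $m$, the condition is $J^nQ_v\subseteq J^mQ_v$, that is, $n\ge m$. For two sources it is $n\le m$, by (H3). In the remaining cases, there is no condition on a map from a source to a stalk or target, or from a stalk to a stalk or target. A map from a target to a stalk, or from a target or stalk to a source, must vanish because the differentials are injective. This proves the claim.

If $Y\ne Y'$, the inequalities show that $y'\le y$ holds at no more than one place. There every linear map is induced, and at all other places chain maps vanish modulo $J$. If $Y=Y'$, the induced maps are exactly those compatible with the tie.
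\end{proof}

\subsection{The reduction}
Every object $X$ of $\Hot(\Lambda)$ is isomorphic to a minimal complex. Indeed, choose summands $P_i\subseteq X_i$ lifting complements of the kernels of the differentials of $\bar X$. Then $\bigoplus_i(P_i\to dP_i)$ is a contractible subcomplex which splits off in each degree. It is therefore a direct summand, and its complement is minimal.

For a minimal complex $X$, put $Y=\Gamma\otimes_\Lambda X$. The family $e\bar Y=M\otimes_{\bar\Lambda}\bar X$ is an $\cA$-module by Lemma~\ref{lem:vertices}, and carries the structures of Lemma~\ref{lem:envelope}. We denote this representation of $\fX_\Lambda$ by $\Psi(X)$. Null-homotopic maps between minimal complexes vanish modulo $J$, so $\Psi$ is a functor on $\Hot(\Lambda)$.

\begin{prp}\label{prp:reduction}
The functor $\Psi\colon\Hot(\Lambda)\to\rep\fX_\Lambda$ is detecting.
\end{prp}

\begin{proof}
For minimal $X$ we have $JX=JY$, so $X$ is the preimage of $\bar X\subseteq\bar Y$ in $Y$. Let $\Psi(X)\to\Psi(X')$ be a morphism. By Lemma~\ref{lem:envelope} it is induced by a chain map $Y\to Y'$. Being $\cA$-linear, it comes from a map $\bar X\to\bar X'$, so the chain map restricts to $X\to X'$. Hence $\Psi$ is full. It reflects isomorphisms by Nakayama's lemma.

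Let $U$ be a representation. Its filtrations and its $\cB$-structure come from a minimal complex $Y$ with $e\bar Y=U$. Its $\cA$-structure determines $\bar\Lambda$-submodules $N_i\subseteq\bar Y_i$ with $\bar\Gamma\otimes_{\bar\Lambda}N_i=\bar Y_i$. Let $X_i\subseteq Y_i$ be the preimage of $N_i$. Since $dY\subseteq JY$, this is a subcomplex. Lift a projective cover $P\to N_i$ to $P\to X_i$. The induced map $\Gamma\otimes_\Lambda P\to Y_i$ is bijective modulo $J$, hence bijective, and it identifies $P$ with $X_i$. So $X$ is a minimal complex of projectives and $\Psi(X)\cong U$.
\end{proof}

\section{Canonical forms for bunches}\label{sec:bunch}

Let $\fX$ be any bunch. We define a new bunch $\partial\fX$ and a functor $\partial\colon\rep\fX\to\rep\partial\fX$, and show that morphisms lift along it. Iteration leads to the words of $\fX$ and to Theorem~\ref{thm:bunch}.

\subsection{The derived bunch}
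The places of $\partial\fX$ are the letters of $\fX$, with the pairing $\cB$. Its set of letters is
\[
\Omega_2=\{(y,y')\in\Omega_1\times\Omega_1\mid \pi(y')=\pi(y)^*,\text{ and }y'=y\text{ if $\pi(y)$ is free}\}.
\]
We put $\pi(y,y')=y$, order the fibres by the second entry, and set $(y,y')^*=(y',y)$. Choose one element from each pair of tied places of $\fX$. Call $(y,y')$ \emph{ascending} if $x=\pi(y)$ is a chosen place, or if $x$ is special and $y<y'$. An ascending letter is tied to $(y',y)$ by $\theta_x$, and a letter $(y,y)$ carries the algebra $A_x$. This defines the pairing on $\Omega_2$.

Let $U\in\rep\fX$. If $(y,y')$ is ascending, or if $y=y'$ lies above a special place, put
\[
Z_{y,y'}=\{u\in F_y\mid su\in F_{y'}\}.
\]
This is a subspace, by \eqref{eq:skew}. We use the same notation with $F_{<y}$ or $F_{<y'}$ in place of $F_y$ or $F_{y'}$. Note that $Z_{y,y}$ is the largest $A_x$-submodule of $F_y$. Define subspaces of $\gr U$ by
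\begin{align*}
G_{y'}\gr_yU&=\text{image of }Z_{y,y'}&&\text{if $(y,y')$ is ascending or $y=y'$,}\\
G_{y}\gr_{y'}U&=\text{image of }sZ_{y,y'}&&\text{if $(y,y')$ is ascending.}
\end{align*}
Above a free place, $G$ is the one-step filtration.

These subspaces increase with the index of $G$. The only case to check is $z<y$ above a special place, where $sZ_{z,y}\subseteq sZ_{y,y}\subseteq Z_{y,y}$. They start with zero, end with the whole space, and change only where $F$ does. So $G$ is a filtration. Write $\gr_{y,y'}U=\gr^G_{y'}\gr_yU$.

Let $(y,y')$ be ascending. The maps $u\mapsto u$ and $u\mapsto su$ induce surjections from $Z_{y,y'}$ onto $\gr_{y,y'}U$ and onto $\gr_{y',y}U$. Both have the kernel
\[
Z_{<y,y'}+Z_{y,<y'}.
\]
For the second map, note that $su\in sZ_{<y,y'}+F_{<y'}$ means $su-su_1\in F_{<y'}$ for some $u_1\in Z_{<y,y'}$. We obtain a bijection $\gr_{y,y'}U\to\gr_{y',y}U$, which is $\theta_x$-semilinear by \eqref{eq:skew}.

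Let $x$ be special and $W=Z_{<y,y}=Z_{y,y}\cap F_{<y}$. Since $A_xW=W+sW$, we have
\begin{equation}\label{eq:diag}
G_y\gr_yU=Z_{y,y}/W,\qquad \gr_{y,y}U=Z_{y,y}/A_xW.
\end{equation}
Thus $\gr_{y,y}U$ is an $A_x$-module. Altogether, the $\cB$-module $\gr U$ with the filtrations $G$ is a representation $\partial U$ of $\partial\fX$. It depends functorially on $U$.

\subsection{Lifting morphisms}
The construction of $G$, and of the module structure on its graded pieces, uses only the filtered $\cA$-module $U$. We single out two kinds of filtered $\cA$-modules.
\begin{itemize}
\item For ascending $(y,y')$, the \emph{block} $T(y,y')$ has a basis $u,su$, with $u$ at level $y$ and $su$ at level $y'$. If $x$ is special, it is the free module $A_xu$. Its only non-zero pieces are $\gr_{y,y'}$ and $\gr_{y',y}$, spanned by $u$ and $su$.
\item For $x=x^*$, a \emph{constant block} is an $A_x$-module with a one-step filtration, at some level $y$. It equals its piece $\gr_{y,y}$.
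\end{itemize}

\begin{lem}\label{lem:blocks}
Every filtered $\cA$-module is a direct sum of blocks.
\end{lem}

\begin{proof}
Above a free place, split the filtration. For each ascending $(y,y')$, lift a basis of $\gr_{y,y'}U$ to $Z_{y,y'}$. Each lifted vector defines a filtered $\cA$-linear map $T(y,y')\to U$. For each $y$ above a special place, use the semisimplicity of $A_x$ to choose an $A_x$-complement of $A_xW$ in $Z_{y,y}$. This is a constant block mapping to $U$. The sum of all these maps is bijective on every piece $\gr_{y,y'}$, so it is an isomorphism of filtered $\cA$-modules.
\end{proof}

Let $I\subseteq\Omega_0$ and $U,U'\in\rep\fX$. A \emph{partial morphism over $I$} is a family of filtered linear maps $f_x\colon U_x\to U'_x$ for $x\in I$, subject to two conditions. It respects $\cA$ on each orbit $\{x,x^*\}\subseteq I$, and $\gr f$ respects $\cB$ on each orbit $\{y,y^*\}\subseteq\pi^{-1}(I)$.

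\begin{prp}\label{prp:lift}
Every partial morphism $h\colon\partial U\to\partial U'$ over $\pi^{-1}(I)$ equals $\gr f$ for some partial morphism $f\colon U\to U'$ over $I$.
\end{prp}

\begin{proof}
The condition on $\cB$ holds by assumption, so we may treat each orbit $\{x,x^*\}$ separately. If $x\in I$ is free, or if $x^*\notin I$, any filtered linear lift of $h$ will do. Otherwise we may assume by Lemma~\ref{lem:blocks} that the filtered $\cA$-module $U$ is a single block. Primes refer to $U'$.

Let $U=T(y,y')$. As $h$ preserves $G$, the image under $h$ of the class of $u$ is represented by some $u_0\in Z'_{y,y'}$. As $h$ respects the tie, the image of the class of $su$ differs from the class of $su_0$ by an element of $G_{<y}\gr_{y'}U'$. This element is represented by $su_1$ with $u_1\in Z'_{<y,y'}$. Then $f(u)=u_0+u_1$ defines the required lift.

Let $U$ be a constant block at level $y$ above a special place, and write $K=K_x$, $A=A_x$. By \eqref{eq:diag}, $h$ is a $K$-linear map $U\to Z'_{y,y}/W'$ whose composition with the projection to $Z'_{y,y}/AW'$ is $A$-linear. Since $A$ is semisimple, this composition lifts to an $A$-linear map $U\to Z'_{y,y}$. After subtracting the lift, we may assume that $h$ takes values in $AW'/W'$.

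Put $L=A\otimes_KW'$ and $L_0=L/(1\otimes W')$. Multiplication maps $L_0$ onto $AW'/W'$, so $h$ lifts to a $K$-linear map $U\to L_0$. It remains to show that $\Hom_A(U,L)\to\Hom_K(U,L_0)$ is surjective. Consider the $A$-linear map
\[
L\longrightarrow\Hom_K(A,L_0),\qquad l\longmapsto(\alpha\mapsto\alpha l+1\otimes W').
\]
An element of its kernel has the form $1\otimes w$ with $s\otimes w\in1\otimes W'$, so it is zero. Both sides have dimension $2\dim_kW'$ over $k$. Hence the map is bijective, and $\Hom_A(U,L)\cong\Hom_K(U,L_0)$ by adjunction.
\end{proof}

\subsection{Words}

\begin{dfn}\label{dfn:word}
A \emph{labelled set} is a set of \emph{positions} with two involutions $a,b$ and a map $y$ to $\Omega_1$. With $x=\pi\circ y$, we require
\[
x(ap)=x(p)^*,\qquad y(bp)=y(p)^*.
\]
We also require $ap=p$ if $x(p)$ is free, and $bp=p$ if $y(p)$ is free. A labelled set is a \emph{word} if the following hold.
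\begin{enumerate}
\item The group generated by $a$ and $b$ acts transitively.
\item If $y(gp)=y(gq)$ for all $g$ in this group, then $p=q$.
\item Only finitely many positions lie above each place.
\end{enumerate}
\end{dfn}

Denote the sets of places and letters of $\partial^n\fX$ by $\Omega_n$ and $\Omega_{n+1}$, and put $\Omega=\varprojlim\Omega_n$. For $p=(p_n)\in\Omega$, define $ap$ by $(ap)_n=p_n^*$ for even $n$, and $bp$ by $(bp)_n=p_n^*$ for odd $n$. This makes sense because the projection $\Omega_{n+2}\to\Omega_n$ commutes with the involutions. With $y(p)=p_1$, the set $\Omega$ is a labelled set. Writing $c_n=a$ for even $n$ and $c_n=b$ for odd $n$, we have
\begin{equation}\label{eq:rec}
p_{n+2}=\bigl(p_{n+1},(c_np)_{n+1}\bigr).
\end{equation}
For any labelled set, the recursion \eqref{eq:rec} with $p_0=x(p)$ and $p_1=y(p)$ defines the unique equivariant and label-preserving map to $\Omega$. Two positions $p,q$ have the same image if and only if $y(gp)=y(gq)$ for all $g$. Thus \emph{the isomorphism classes of words are the orbits in $\Omega$ which satisfy condition} (3).

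For distinct $p,q\in\Omega$ with $p_0=q_0$, write $p\prec q$ if $p_n<q_n$ at the first level $n$ where they differ.

\begin{rmk}\label{rmk:orient}
If $p_n=q_n$, then by \eqref{eq:rec} and induction $p_{n+1}$ and $q_{n+1}$ compare as $y(c_0\cdots c_{n-1}p)$ and $y(c_0\cdots c_{n-1}q)$ do. For $q=ap$ above a special place, the first difference occurs at an odd level. Hence $p\prec ap$ if and only if the sequence $(y((ab)^jp))_{j\ge0}$ is lexicographically smaller than $(y((ab)^jap))_{j\geq 0}$. This is the analogue of the orientation rule in \cite{Bo,BG}.
\end{rmk}

The pairings on the $\Omega_n$ with $n$ even define a pairing on $\Omega$ with involution $a$, where $K_p=K_{p_0}$. If $ap=p$, then $p$ carries the algebra $A_{p_0}$. Otherwise $p$ is tied to $ap$ by $\theta_{p_n}$, which is independent of the large even number $n$. In the same way, the odd levels define a pairing with involution $b$.

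A \emph{local system} is a family $(V_p)_{p\in\Omega}$ which is a module over both pairings and satisfies $\sum_{p_0=x}\dim V_p<\infty$ for each place $x$. Local systems form a category $\loc\fX$. Each of them is the direct sum of its restrictions to words.

\subsection{The classification}
Let $U\in\rep\fX$, and write $U_z$ for the space of $\partial^nU$ at $z\in\Omega_n$. For a place $x$, the number of $z\in\Omega_n$ above $x$ with $U_z\ne0$ is non-decreasing in $n$ and at most $\dim U_x$. Once it is constant, all filtrations above $x$ have one step. The construction $\partial$ does not change a module structure on spaces with one-step filtrations. So
\[
\Phi(U)_p=U_{p_n}\qquad(n\gg0)
\]
defines a functor $\Phi\colon\rep\fX\to\loc\fX$.

Conversely, let $V$ be a local system. A representation $U$ is \emph{standard for $V$} if
\[
U_x=\bigoplus_{p_0=x}V_p,\qquad F_y=\bigoplus_{p_1\le y}V_p,
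\]
and its module structures are as follows. The $\cA$-module $U$ is a direct sum over the orbits $\{p,ap\}$.
\begin{itemize}
\item If $ap=p$, or if $p_0$ is tied, the summand has the structure given by $V$.
\item Otherwise $p_0$ is special, and we may assume $p\prec ap$. Then the summand $V_p\oplus V_{ap}$ is the induced module $A_{p_0}\otimes_{K_p}V_p$, in such a way that $s$ induces the tie $V_p\to V_{ap}$ modulo $V_p$.
\end{itemize}
The $\cB$-module $\gr U$ is given by the same rules, with $b$ and $p_1$ in place of $a$ and $p_0$. Standard representations exist: in the second case, choose a basis $(v_j)$ of $V_p$ and identify $s\otimes v_j$ with the image of $v_j$ under the tie.

\begin{thm}\label{thm:bunch}
The functor $\Phi\colon\rep\fX\to\loc\fX$ is detecting. If $U$ is standard for $V$, then $\Phi(U)\cong V$.
\end{thm}

\begin{proof}
\emph{Standard representations.} The bunches $\fX$ and $\partial\fX$ have the same limit $\Omega$, with $a$ and $b$ interchanged. We claim that $\partial U$ is standard for $V$ if $U$ is. The rules for the $\cB$-module $\gr U$ are unchanged. Consider the summand of $U$ belonging to an orbit $\{p,ap\}$.

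If $p_1=(ap)_1$, the summand is a constant block. It passes unchanged to the letter $p_2=(p_1,p_1)$. If $p_1\ne(ap)_1$, name the positions so that $p_2=(p_1,(ap)_1)$ is ascending. Above a special place this means $p\prec ap$. The summand is then a direct sum of copies of $T(p_1,(ap)_1)$. It contributes $V_p$ at the letter $p_2$ and $V_{ap}$ at $p_2^*$, with the tie of $V$. This proves the claim.

For large $n$, the finitely many $p$ above a given place with $V_p\ne0$ have distinct components $p_n$. Hence $\Phi(U)\cong V$, and $\Phi$ is essentially surjective.

\emph{Isomorphisms.} If $\Phi(f)$ is invertible, then descending induction on $n$ shows that $f$ is bijective on all spaces $U_z$. So $f$ is an isomorphism.

\emph{Fullness.} Let $\varphi\colon\Phi(U)\to\Phi(U')$ be a morphism, and let $I\subseteq\Omega_0$ be finite, with preimage $I_n\subseteq\Omega_n$. Let $\mathcal T_I$ be the set of partial morphisms $f$ over $I$ with two properties: the successive associated graded maps of $f$ are partial morphisms $\partial^nU\to\partial^nU'$ over $I_n$, and they induce $\varphi_p$ for all $p$ above $I$.

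Choose $n$ so large that, from level $n$ on, all filtrations of both representations above $I$ have one step. We also require that the finitely many $p$ above $I$ in the supports of $\Phi(U)$ and $\Phi(U')$, together with their images under $a$ and $b$, have distinct components $p_n$. Then $\varphi$ defines a partial morphism over $I_n$, and likewise at every higher level. Applying Proposition~\ref{prp:lift} $n$ times shows that $\mathcal T_I$ is not empty.

The set $\mathcal T_I$ is a finite-dimensional affine space over $k$, and restriction $\mathcal T_{I'}\to\mathcal T_I$ for $I\subseteq I'$ is an affine map. The images of these maps stabilize as $I'$ grows. Since $\Omega_0$ is countable, $\varprojlim\mathcal T_I$ is not empty. Any of its elements is a morphism $f\colon U\to U'$ with $\Phi(f)=\varphi$.
\end{proof}

\subsection{Parameter algebras}
We view a word $w$ as a graph with the edges $\{p,ap\}$ and $\{p,bp\}$. It is either a cycle, or a finite or infinite path with a loop at each end. A loop is free or special, according to the pairing to which it belongs.

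Fix a position $p$ and put $K=K_p$. Transport along the ties identifies the local systems supported on $w$ with the finite-dimensional modules over the following \emph{parameter algebra}:
\[
\Pi_w=\begin{cases}
K&\text{for a path without special loops,}\\
A&\text{for a path with one special loop,}\\
A'*_KA''&\text{for a path with two special loops,}\\
K[T^{\pm1};\theta]&\text{for a cycle.}
\end{cases}
\]
Here $A,A',A''$ are the algebras at the special loops, with $K$ embedded by transport. The automorphism $\theta$ is the composition of the isomorphisms $\theta_q$ around the cycle. In the first two cases $\Pi_w$ is semisimple.

\begin{prp}\label{prp:tubes}
In the last two cases, for each simple finite-dimensional $\Pi_w$-module $S$ and each $m\in\N$ there is a unique indecomposable module $S[m]$ with top $S$ and length $m$. These are all finite-dimensional indecomposable modules, and $\End(S[m])/\rad\cong\End(S)$.
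\end{prp}

\begin{proof}
The ring $K[T^{\pm1};\theta]$ is a principal ideal domain which is finite over its centre, and for such rings the statement is classical.

For $A'*_KA''$, consider triples of an $A'$-module $V'$, an $A''$-module $V''$ and a $K$-linear map $f\colon V'\to V''$. They are the modules over a connected finite-dimensional hereditary algebra. The $\Pi_w$-modules form the full subcategory $\mathcal V$ where $f$ is bijective. Put $\kappa=\dim_kK$, $d'=\dim_KV'$ and $d''=\dim_KV''$. The Cauchy--Schwarz inequality for the form $\dim_k\Hom_{A'}(-,-)$, applied to $A'$ and $V'$, gives $\dim_k\End_{A'}(V')\ge\kappa d'^2/2$. The same holds for $V''$. So the Euler form satisfies
\[
\langle V,V\rangle=\dim_k\End_{A'}(V')+\dim_k\End_{A''}(V'')-\kappa d'd''\ge\tfrac\kappa2(d'-d'')^2.
\]
The class $\eta$ of $(A',A'')$ is isotropic, and $\langle\eta,V\rangle=\kappa(d'-d'')$. Hence the algebra is tame, and its defect is proportional to $d'-d''$.

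By \cite{DR,Ri}, the regular modules over a tame hereditary algebra, that is, the sums of indecomposables of defect zero, form a direct sum of stable tubes. The assertions hold in a tube, so it suffices to show that $\mathcal V$ is a sum of whole tubes. It consists of regular modules, and it is closed under extensions, regular submodules and regular quotients.

Let $S\in\mathcal V$ be simple. Complete $S'$ and $S''$ to free modules of the same rank over $A'$ and $A''$. The two complements have the same dimension over $K$, so together they form an object $S_1$ of $\mathcal V$. The class of $S\oplus S_1$ is a multiple of $\eta$, so $\langle S,S\oplus S_1\rangle=0$ and $\Ext^1(S,S\oplus S_1)\neq0$. Therefore the Auslander--Reiten translate of $S$ is a regular composition factor of $S\oplus S_1$ and lies in $\mathcal V$. It follows that $\mathcal V$ contains the tube of $S$.
\end{proof}

\section{Word complexes and their homology}\label{sec:complexes}

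We return to a nodal algebra $\Lambda$. In this section, we translate the canonical forms into complexes and decide in which degrees these are exact. All words are words of $\fX_\Lambda$.

\subsection{The main classification}
Let $w$ be a word and $V\ne0$ a finite-dimensional $\Pi_w$-module, viewed as a local system. The complex $X(w,V)$ is obtained in three steps.
\begin{enumerate}
\item For each orbit $\{p,bp\}$, take $\dim V_p$ copies of the one-term or two-term complex with the letter $y(p)$. Let $Y$ be the direct sum of these, and identify $e\bar Y$ with $\bigoplus V_p$ compatibly with the ties along $b$.
\item Give $\bigoplus V_p$ a standard $\cA$-module structure, using Remark~\ref{rmk:orient} to orient the edges $\{p,ap\}$ above special places. By Lemma~\ref{lem:vertices}, this determines a $\bar\Lambda$-submodule of $\bar Y$.
\item Let $X(w,V)\subseteq Y$ be the preimage of this submodule.
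\end{enumerate}

\begin{thm}\label{thm:main}
Let $\Lambda$ be a nodal algebra.
\begin{enumerate}
\item The functor $\Phi\Psi\colon\Hot(\Lambda)\to\loc\fX_\Lambda$ is detecting and sends $X(w,V)$ to $V$.
\item The complexes $X(w,V)$, where $w$ runs through the words and $V$ through the finite-dimensional indecomposable $\Pi_w$-modules, both up to isomorphism, form a complete list of pairwise non-isomorphic indecomposable objects of $\Hot(\Lambda)$.
\item For indecomposable $V$, the ring $\End(X(w,V))$ is local, and its residue division ring is the endomorphism ring of the top of $V$.
\item Every object is isomorphic to a degreewise finite direct sum of such complexes, with uniquely determined multiplicities.
\end{enumerate}
\end{thm}

\begin{proof}
By construction, $\Psi(X(w,V))$ is standard for $V$. So (1) follows from Proposition~\ref{prp:reduction} and Theorem~\ref{thm:bunch}. A detecting additive functor induces bijections on isomorphism classes of objects and of indecomposable objects, which gives (2). The map $\End(X(w,V))\to\End(V)$ is surjective and reflects units, so its kernel lies in the radical. Together with Proposition~\ref{prp:tubes} this gives (3). Finally, $\Phi\Psi$ commutes with degreewise finite direct sums. Thus (4) follows from the decomposition of a local system along words and the Krull--Remak--Schmidt theorem for each $\Pi_w$.
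\end{proof}

\subsection{Criteria for projective resolutions}
We call a position a source, target or stalk according to its letter. Note that $a$ preserves the degree of a position.

\begin{prp}\label{prp:homology}
Let $X=X(w,V)$ and $i\in\Z$. The module $H_i(X)$ has finite length if and only if $w$ has no stalk $(i,v,\infty)$ with $Q_v$ of infinite length. It vanishes if and only if the following conditions hold.
\begin{enumerate}
\item[(a)] Every orbit $\{p,ap\}$ in degree $i$ contains a source.
\item[(b)] Every target in degree $i$ has a letter $(i,v,-1)$, and every stalk $(i,v,\infty)$ satisfies $JQ_v=0$.
\item[(c)] Every orbit $\{p,ap\}$ in degree $i+1$ which consists of sources lies above a free place.
\end{enumerate}
\end{prp}

\begin{proof}
Let $Z_i$ be the kernel of $d$ on $Y_i$. It is the direct summand formed by the targets and stalks. We have inclusions
\[
dX_{i+1}\ \subseteq\ dY_{i+1}\ \subseteq\ JZ_i\ \subseteq\ X_i\cap Z_i,
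\]
and $H_i(X)$ is the quotient of the last term by the first. Since $JY\subseteq X$, the three successive quotients are
\[
\bar Y_{i+1}/(\bar X_{i+1}+\bar Z_{i+1}),\qquad JZ_i/dY_{i+1},\qquad \bar X_i\cap\bar Z_i .
\]
The outer two have finite length. The middle one is a direct sum of modules $JQ_v/J^nQ_v$ for the targets and $JQ_v$ for the stalks. This proves the first assertion, and shows that the middle quotient vanishes exactly under condition (b).

The modules $\bar X$, $\bar Y$ and $\bar Z$ decompose compatibly along the orbits $\{p,ap\}$. We consider the summands belonging to one orbit and keep the same letters for them.
\begin{itemize}
\item If the orbit contains no source, then $\bar Z=\bar Y$. So $\bar X\cap\bar Z\ne0$ and $\bar X+\bar Z=\bar Y$.
\item If it consists of sources, then $\bar Z=0$. By Lemma~\ref{lem:vertices}(1), $\bar X=\bar Y$ holds exactly when the place is free.
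\item Suppose that $ap$ is a source and $p$ is not, so that $e\bar Z=V_p$. Either the place is tied, or it is special and $p\prec ap$. In both cases $V_p$ contains no non-zero $\cA$-submodule. Since $M\otimes_{\bar\Lambda}(\bar X\cap\bar Z)$ is such a submodule, $\bar X\cap\bar Z=0$. By Lemma~\ref{lem:vertices}, both $\bar X$ and $\bar Z$ have half the length of $\bar Y$ over $\Lambda$. Hence $\bar Y=\bar X\oplus\bar Z$.
\end{itemize}
So the last quotient vanishes exactly under condition (a), and the first exactly under condition (c).
\end{proof}

\begin{cor}\label{cor:modules}
Under the bijection of Theorem~\ref{thm:main}, the indecomposable objects of $\Db(\md\Lambda)$ correspond to the words whose degrees are bounded below and which satisfy {\rm(a)--(c)} for all large $i$. The indecomposable finitely generated modules are the $H_0(X(w,V))$ for the words in degrees $\ge0$ which satisfy {\rm(a)--(c)} for all $i\ge1$.\qed
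\end{cor}

\section{The forms of the Gelfand order}\label{sec:gelfand}

In this section, we specialize Theorem~\ref{thm:main} to the forms of the Gelfand order, characterize the resulting classes homologically, and treat real Harish-Chandra modules.

\subsection{The four types of words}
Let $R$ be a complete discrete valuation ring with maximal ideal $\mx=(t)$. Let $E$ be a semisimple $k$-algebra of dimension two. So $E$ is $k\times k$ or a quadratic field extension, which may be inseparable. Embed $E$ into $\End_k(E)=\Mat_2(k)$. Put
\[
\Gamma=\begin{pmatrix}R&\mx&\mx\\R&R&R\\R&R&R\end{pmatrix},\qquad\bar\Gamma=k\times\Mat_2(k),
\]
and let $\Lambda=\Lambda_E$ be the preimage of $k\times E$. This is a nodal order. For $R=k[[t]]$ and $E=k\times k$ it is the order studied in \cite{BG}.

There are two vertices $\star$ and $\diamond$, with $K_\star=K_\diamond=k$. The vertex $\star$ is free, and $\diamond$ is special with $A_\diamond=E$. We have $JQ_\star\cong Q_\diamond$ and $JQ_\diamond\cong Q_\star$.

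Put $P_\star=\Lambda e_\star=Q_\star$ and $P_\diamond=\Lambda(1-e_\star)$. Then $JP_\diamond\cong P_\star^2$ is projective. The projective cover $P_\diamond\to Q_\diamond$ extends to a surjection $Q_\diamond^2\to Q_\diamond$, so its kernel is isomorphic to $JQ_\diamond$. This gives a minimal resolution
\begin{equation}\label{eq:res}
0\to P_\star\to P_\diamond\to P_\star\to S_\star\to0.
\end{equation}
Thus $\Lambda$ has global dimension two, and $\Db(\rep\Lambda)$ is the category of perfect complexes with homology of finite length.

By Proposition~\ref{prp:homology}, its indecomposable objects come from the finite words without stalks. In such a word $b$ has no fixed points, and a position at the vertex $\star$ is an end. So the word is a cycle, or a path whose ends are fixed by $a$. We name a path by the vertices at its ends: $\star\star$, $\star\diamond$ or $\diamond\diamond$.

\subsection{The involution and the Auslander--Reiten translation}
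Write $E=k[s]$ with $s^2=\beta s-\gamma$. Let $\iota$ be the involution of $E$ with $\iota(s)=\beta-s$. It is trivial if $E$ is inseparable. View $\iota$ as an element of $\Mat_2(k)$, and choose a unit $g\in\Gamma$ lifting $(1,\iota)$. Then $g$ normalizes $\Lambda$, and $g^2$ is a unit of $\Lambda$. So $\sigma=\Lambda g\otimes_\Lambda-$ is an auto-equivalence with $\sigma^2\cong\mathrm{id}$.

The Auslander--Reiten translation is $\tau=\Hom_R(\Lambda,R)\otimes^{\mathbb L}_\Lambda-$. It is an auto-equivalence of $\Db(\rep\Lambda)$, and $\tau[1]$ is a Serre functor with respect to Matlis duality \cite[Theorem~3.7]{IR}. The \emph{defect} $\delta(X)=\sum_i\dim_k\Hom(X,S_\star[i])$ counts the summands $P_\star$ of a minimal complex.

We write $s,s'$ for the two generators of $E*_kE$ and put $u=ss'-s's$. For a $\Pi_w$-module $V$, let $V^\iota$ be its twist by $\iota$ on each copy of $E$ in $\Pi_w$.

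\begin{thm}\label{thm:gelfand}
Let $X=X(w,V)$ be an indecomposable object of $\Db(\rep\Lambda_E)$. Then $\sigma X\cong X(w,V^\iota)$, and the following table holds.
\[
\begin{array}{|c|c|c|l|}
\hline
w&\Pi_w&\delta(X)&\sigma X\not\cong X\\ \hline
\star\star&k&2&\text{never}\\
\star\diamond&E&\dim_kV&\text{if and only if }E=k\times k\\
\diamond\diamond&E*_kE&0&\text{if and only if $E=k\times k$ and $u$ annihilates the top of $V$}\\
\text{cycle}&k[T^{\pm1}]&0&\text{never}\\ \hline
\end{array}
\]
Moreover, $X$ is $\tau$-periodic if and only if $\delta(X)=0$, and in this case $\tau X\cong\sigma X$.
\end{thm}

\begin{proof}
The defect is the sum of the $\dim_kV_p$ over the positions at $\star$. This gives the third column.

\emph{The involution.} We have $\sigma X\cong gX\subseteq Y$. The algebra $A_\diamond=E$ acts on the row space $k^2$ by right multiplication, and conjugation by $g$ induces $\iota$ on it. So $\Psi(\sigma X)$ arises from $\Psi(X)$ by replacing $s$ with $\beta-s$. The result is standard for the local system in which the structure at each special loop is twisted by $\iota$ and each tie along $a$ is multiplied by $-1$.

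On a path these signs can be removed by rescaling. A cycle has as many edges of type $a$ as of type $b$. This number is even, because each edge of type $b$ changes the degree by one. So the monodromy is unchanged, and $\sigma X\cong X(w,V^\iota)$ in all cases.

The last column is now clear, except for the type $\diamond\diamond$. There, Proposition~\ref{prp:tubes} reduces us to a simple module $V$. We have $us+su=s^2s'-s's^2=\beta u$. Thus $us=\iota(s)u$, and likewise $us'=\iota(s')u$. So $u$ is a homomorphism $V\to V^\iota$, which is either an isomorphism or zero. If it is zero, then $V$ is a simple $E\otimes_kE$-module. For a field $E$, such a module is $E$ itself, with $s'$ acting as $s$ or $\iota(s)$, and $\iota$ is an isomorphism $V\to V^\iota$. For $E=k\times k$ there are four such modules, and $\iota$ permutes them without fixed points.

\emph{The translation.} Denote by $L^\#$ the dual of a lattice $L$ with respect to the trace form on $3\times3$ matrices. A direct computation gives $tJ^\#=\Gamma$. Hence $t\Lambda^\#$ is the preimage in $\Gamma$ of the orthogonal complement of $k\times E$ in $\bar\Gamma$. The operators $\iota$ and $s\iota$ on $E$ have trace zero, so this complement is $0\times E\iota$. We obtain an isomorphism of bimodules $\Hom_R(\Lambda,R)\cong Ig$, where $I\subseteq\Lambda$ is the annihilator of $S_\star$. That is,
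\[
\tau\cong I\otimes^{\mathbb L}_\Lambda\sigma(-).
\]

The rest of the argument is the one given in \cite[\S4]{BG} for the split order. If $\delta(X)=0$, the terms of $\sigma X$ are summands of powers of $P_\diamond$. Since $IP_\diamond=P_\diamond$, we get $\tau X\cong\sigma X$, and then $\tau^2X\cong X$.

By \eqref{eq:res}, the module $\Tor_j^\Lambda(\Lambda/I,S_\star)$ is $S_\star$ for $j=0,2$ and zero otherwise. So $\tau S_\star\cong S_\star[1]$. If $\tau^rX\cong X$ with $r>0$, then $\Hom(X,S_\star[i])\cong\Hom(X,S_\star[i+r])$ for all $i$. Only finitely many of these spaces are non-zero, so all of them vanish.
\end{proof}

\begin{rmk}
For $E=k\times k$, comparison with \cite[Result~2]{BG} identifies the classes. The types $\star\star$ and $\star\diamond$ give the usual and the special strings. The modules of type $\diamond\diamond$ whose top is annihilated by $u$ give the bispecial strings. The remaining modules of this type and the cycles give the bands.
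\end{rmk}

\subsection{Real Harish-Chandra modules}
Take $R=\RR[[t]]$ and $E=\CC$. By \cite{BD26}, the category $\rep\Lambda_\CC$ is equivalent to the principal block of real Harish-Chandra modules for $\SL_2(\RR)$.

\begin{cor}\label{cor:real}
The indecomposable objects $X$ in the bounded derived category of this block are classified by a finite word without stalks and the parameters below. Here $m\in\N$, and $c$ and $\lambda$ are taken up to complex conjugation.
\[
\begin{array}{|c|c|l|}
\hline
w&\text{parameters}&\End(X)/\rad\\ \hline
\star\star&\text{none}&\RR\\
\star\diamond&\text{none}&\CC\\
\diamond\diamond&c\in\CC,\ m&\HH\text{ if }c\in(-1,1);\quad\RR\text{ if }c\in\RR,\ |c|>1;\quad\CC\text{ otherwise}\\
\text{cycle}&\lambda\in\CC^*,\ m&\RR\text{ if }\lambda\in\RR;\quad\CC\text{ otherwise}\\ \hline
\end{array}
\]
The indecomposable modules correspond to those words which satisfy the conditions for modules in Corollary~\ref{cor:modules}.
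\end{cor}

\begin{proof}
By Theorem~\ref{thm:main} and Proposition~\ref{prp:tubes}, we only need the simple $\Pi_w$-modules. These are evident except for $\CC*_\RR\CC=\RR\langle i,j\rangle/(i^2+1,j^2+1)$.

The element $c=-\frac12(ij+ji)$ of this algebra is central. On a simple module it generates a field $\RR$ or $\CC$. The module is then a simple module over the Clifford algebra of the form $-(\xi^2+2c\,\xi\zeta+\zeta^2)$ over that field. This algebra is $\HH$ for $c\in(-1,1)$, it is $\Mat_2(\RR)$ for real $c$ with $|c|>1$, and it is $\Mat_2(\CC)$ for non-real $c$. For $c=\pm1$, the element $i\mp j$ generates a nilpotent ideal with quotient $\CC$. In each case there is exactly one simple module.
\end{proof}

\begin{ex}
Let $w$ have two positions, both fixed by $a$, with the letters $(1,\diamond,2)$ and $(0,\diamond,-2)$. It has type $\diamond\diamond$ and satisfies (a)--(c) for all $i\ge1$. For $m=1$ and $-1<c<1$, the complex $X(w,V)$ has the form $P_\diamond^2\to P_\diamond^2$. So the block contains a one-parameter family of indecomposable modules of quaternionic type.
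\end{ex}

\section{Inseparable Dedekind-like rings}\label{sec:KL}

In this section, we treat the rings excluded from \cite{KL}. Let $\Gamma$ be a complete discrete valuation ring with residue field $F$. Let $k\subset F$ be a subfield over which $F=k(\xi)$ is purely inseparable of degree two, and let $\Lambda\subset\Gamma$ be the preimage of $k$.

The ring $\Lambda$ is nodal, with $R=\Lambda$. There is one vertex. It is special, with $K=F$ and $A=\End_k(F)\cong\Mat_2(k)$. The algebra $A$ is generated over $F$ by the derivation $\partial/\partial\xi$. Since $F$ has no non-trivial $k$-automorphism, all isomorphisms $\theta$ are trivial. Each end of a word is either a stalk or a special loop.

\begin{cor}\label{cor:KL}
The indecomposable finitely generated $\Lambda$-modules are classified by the words which satisfy the conditions for modules in Corollary~\ref{cor:modules}, together with the following parameters.
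\begin{enumerate}
\item A path with at most one special loop has no parameter.
\item A cycle has as parameters a number $m\in\N$ and a monic irreducible polynomial in $F[T]$ different from $T$.
\item A path with two special loops has as parameters a number $m\in\N$ and a closed point of $\mathbb P^1_k$ different from the point defined by $\xi$.
\end{enumerate}
The torsion-free rank of the module is the number of stalks of its word. In particular, it is at most two.
\end{cor}

\begin{proof}
In case (1), the algebra $\Pi_w$ is $F$ or $A$. It has a unique simple module, which is one-dimensional over $F$. In case (2), we have $\Pi_w=F[T^{\pm1}]$.

In case (3), note that $N\mapsto F\otimes_kN$ is an equivalence from $k$-spaces to $A$-modules. So a module over $A*_FA$ is a pair of $k$-spaces $N',N''$ with an $F$-linear isomorphism $F\otimes_kN'\to F\otimes_kN''$. Such an isomorphism has the form $\varphi_0+\xi\varphi_1$ with $k$-linear maps $\varphi_0,\varphi_1\colon N'\to N''$. We are thus classifying the matrix pencils over $k$ which are invertible at $\xi$. By the Kronecker--Weierstrass theorem, the indecomposable ones have the stated parameters.

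Over the field of fractions, $X(w,V)$ and $Y$ become equal, and only the stalks contribute to the homology. So the rank is $\sum\dim_FV_p$, summed over the stalks. A word with a stalk falls under case (1), where $\dim_FV_p=1$, and it has at most two ends.
\end{proof}

\end{document}
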